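\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbf{R}}
\newcommand{\SP}{\mathbf{P}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\half}{\tfrac12}

\title{Relative fair aggregation rules:\\ a short proof of the characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Kurata and Nakamura's characterization of the \emph{relative fair aggregation rules}, which rank acts by the least weighted sum of 0--1 normalized expected utilities over a set of weights. The model and the six axioms are unchanged. A chain of four equivalences reduces all social choice problems to one ordering of the unit cube, and the weights are then read off from the supergradients of a function on that cube. The proof needs neither Lyapunov's convexity theorem, nor a representation theorem for continuous orderings, nor an extension of the welfare function beyond the cube. It also shows that \emph{restricted certainty independence} can be confined to even mixtures.
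\end{abstract}

\section{Introduction}\label{sec:intro}

\citet{harsanyi} showed that, under risk, expected utility and respect for unanimity force society to maximize a weighted sum of individual utilities. This conclusion leaves the scale of each utility open, gives no credit to a fair lottery \citep{diamond}, and does not survive disagreement about probabilities \citep{mongin}. \citet{kn} answer these objections with the \textbf{relative fair aggregation rules}. Such a rule rescales each utility to the unit interval and values an act by its smallest weighted sum of expected utilities, the weights ranging over a fixed set. Their main theorem characterizes these rules by six axioms.

Their proof, the only earlier one known to us, has three laborious parts:
\begin{enumerate}[label=(\roman*)]
\item \emph{Comparing problems.} To show that only normalized utilities matter, it builds a reference problem with $2^n$ outcomes, where $n$ is the number of individuals. It shows that this problem can be relabeled, and links it to an arbitrary problem through six auxiliary ones.
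\item \emph{Constructing a welfare function.} It proves that the resulting ordering of utility vectors is continuous and represents it by a function. Quasiconcavity, homogeneity, and translation invariance are then derived in turn. Lyapunov's convexity theorem supplies acts and events here and in (i).
\item \emph{Finding the weights.} It extends the function to $\mathbb{R}^n$ and recovers it from an upper contour cone by a supporting and a separating hyperplane argument.
\end{enumerate}

The purpose of this paper is to prove the same theorem with much less. When beliefs are mutually singular, every problem already attains every normalized utility vector (Lemma~\ref{lem:q}). Outcomes can then be added and deleted freely, and part (i) shrinks to four equivalences (Lemma~\ref{lem:order}). For part (ii), we measure each vector by the equal utility level that society finds just as good (Lemma~\ref{lem:psi}). We derive only one inequality and one identity for this measure, both about midpoints (Lemma~\ref{lem:mid}). These two properties give concavity, and one supergradient per vector then replaces part (iii) (Lemma~\ref{lem:min}).

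Section~\ref{sec:setup} describes the model and Section~\ref{sec:rules} the rules. Section~\ref{sec:main} introduces the axioms with their consequences and states the theorem. Section~\ref{sec:disc} identifies the ideas taken from earlier work. The proofs are collected in Appendix~\ref{app}.

\section{Setup}\label{sec:setup}

The model is that of \citet{kn}, who follow \citet{sprumont18,sprumont19}. There are individuals $N=\{1,\dots,n\}$ with $n\ge2$, a measurable space $(\Omega,\Sigma)$ of states and events, and an infinite set $\mathbb{X}$ of outcomes. A \emph{belief} is a countably additive, nonatomic probability measure on $\Sigma$. We fix one belief $\pi$ throughout; if none exists, the model is empty.

For a finite $X\subset\mathbb{X}$ with $|X|\ge2$, let $F_X$ be the set of \emph{acts}, that is, measurable maps $\Omega\to X$. Outcomes are regarded as constant acts. The act $xEf$ equals $x$ on the event $E$ and agrees with $f$ elsewhere.

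A \emph{problem} consists of such a set $X$ and a nontrivial subjective expected utility preference on $F_X$ for each individual. Such a preference determines its belief uniquely and its value function up to a positive affine transformation. We may therefore write a problem as a triple $D=(X,u,p)$, where $p=(p_1,\dots,p_n)$ lists the beliefs and
\[
u:X\to Q:=[0,1]^N,\qquad \min_X u_i=0,\quad \max_X u_i=1\quad(i\in N),
\]
lists the normalized value functions. Every such triple is a problem. The \emph{utility vector} of $f\in F_X$ is
\[
U_D(f)=\Big(\int u_i(f(\omega))\,dp_i(\omega)\Big)_{i\in N}\in Q,
\]
and we drop the subscript when $D$ is clear. An \emph{aggregation rule} $\R$ assigns to each problem $D$ a complete and transitive relation $\R_D$ on $F_X$, with strict part $\SP_D$ and indifference $\I_D$. A function $\psi:Q\to\mathbb{R}$ \emph{represents} $\R$ if, in every problem $D$ and for all acts $f,g$,
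\[
f\;\R_D\;g\iff\psi(U_D(f))\ge\psi(U_D(g)).
\]
We write $\zero$ and $\one$ for the constant vectors. The inequalities $v\ge w$ and $v\gg w$ mean $v_i\ge w_i$ and $v_i>w_i$, respectively, for all $i$.

The proof relies on two textbook facts.

\begin{fact}[\citealp{sierpinski}]\label{fact:split}
Given a belief, an event $E$, and finitely many nonnegative numbers summing to the probability of $E$, there is a partition of $E$ into (possibly empty) events with those probabilities.
\end{fact}

\begin{fact}[\citealp{rockafellar}, Theorem~23.4]\label{fact:support}
If $\psi:Q\to\mathbb{R}$ is concave and $r$ is an interior point of $Q$, there is an affine function $\ell$ with $\ell\ge\psi$ on $Q$ and $\ell(r)=\psi(r)$.
\end{fact}

\section{Relative fair aggregation rules}\label{sec:rules}

Let $\Delta_N=\{\mu\in Q:\sum_i\mu_i=1\}$.

\begin{definition}
A rule is a \textbf{\emph{relative fair aggregation rule}} if it is represented by
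\[
v\mapsto\min_{\mu\in\M}\mu\cdot v
\]
for some nonempty, closed, convex set $\M\subset\Delta_N$.
\end{definition}

The same set $\M$ serves in all problems. A singleton gives weighted relative utilitarianism, and $\M=\Delta_N$ gives maximin in normalized utilities.

\section{Main characterization}\label{sec:main}

We state the axioms of \citet{kn} in the notation above. Each is required in every problem $D=(X,u,p)$, for all $f,g\in F_X$ and all $x,y\in X$.

\subsection{Basic axioms}

The first two axioms ask society to follow unanimous judgments and to keep a strict preference when an act is altered on a small event.

\begin{description}
\item[Weak Pareto Principle.] $U(f)\ge U(g)$ implies $f\;\R_D\;g$, and $U(f)\gg U(g)$ implies $f\;\SP_D\;g$.
\item[Event Continuity.] If $f\;\SP_D\;g$, then $\Omega$ has a finite partition into events $E$, each satisfying $f\;\SP_D\;xEg$ and $xEf\;\SP_D\;g$.
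\end{description}

In particular, acts with the same utility vector are socially indifferent.

\subsection{Inter-problem axioms and the welfare function}

A problem $D'=(X',u',p')$ is a \emph{redundant-outcome expansion} of $D$ if $X\subset X'$, each individual ranks $F_X$ in the same way in both problems, and each outcome in $X'$ is unanimously indifferent to some act in $F_X$. This is equivalent to
\begin{equation}\label{eq:red}
X\subset X',\qquad p'=p,\qquad u'|_X=u,\qquad u'(X')\subset U_D(F_X).
\end{equation}
Clearly \eqref{eq:red} implies the three conditions. Conversely, agreement on $F_X$ gives $p'=p$ and makes $u'_i|_X$ a positive affine transform of $u_i$. The indifference condition places all values of $u'_i$ between its minimum and maximum on $X$, so these are $0$ and $1$. Hence $u'|_X=u$, and the indifference condition becomes the last inclusion in \eqref{eq:red}.

\begin{description}
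\item[Belief Irrelevance.] If $D'=(X,u,p')$ differs from $D$ only in beliefs, then $x\;\R_D\;y$ exactly when $x\;\R_{D'}\;y$.
\item[Independence of Redundant Outcomes.] If $D'$ is a redundant-outcome expansion of $D$, then $\R_{D'}$ and $\R_D$ agree on $F_X$.
\end{description}

The first axiom lets us choose the beliefs under which outcomes are compared. We choose beliefs that make the second axiom as strong as possible.

\begin{lemma}\label{lem:q}
There is a belief profile $q$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For any $X$ and any probability distributions $\lambda_1,\dots,\lambda_n$ on $X$, some $f\in F_X$ satisfies $q_i(f^{-1}(x))=\lambda_i(x)$ for all $i\in N$ and $x\in X$.
\item In every problem $(X,u,q)$, every $v\in Q$ is the utility vector of some act.
\end{enumerate}
\end{lemma}

We fix this $q$. By (b) and \eqref{eq:red}, under $q$ every expansion that preserves the normalized values of the old outcomes is redundant. This yields a single ordering for all problems.

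\begin{lemma}\label{lem:order}
Under \emph{weak Pareto principle}, \emph{belief irrelevance}, and \emph{independence of redundant outcomes}, there is a complete and transitive relation $\succsim$ on $Q$ such that, in every problem $D$ and for all acts $f,g$,
\[
f\;\R_D\;g\iff U_D(f)\succsim U_D(g).
\]
Moreover, $v\ge w$ implies $v\succsim w$, and $v\gg w$ implies $v\succ w$.
\end{lemma}

To turn this ordering into a function, continuity is needed only along the diagonal of the cube.

\begin{lemma}\label{lem:psi}
If \emph{event continuity} also holds, then $\R$ is represented by a nondecreasing function $\psi:Q\to[0,1]$ with $\psi(c\one)=c$ for all $c\in[0,1]$.
\end{lemma}

\subsection{Intra-problem axioms and midpoints}

An event $E$ is a \emph{coin-toss event} if $p_i(E)=\half$ for every $i$. For $\alpha\in(0,1)$, a \emph{pseudo-mixed act} $f_\alpha g$ is any act $h$ such that
\[
p_i(h^{-1}(z))=\alpha\,p_i(f^{-1}(z))+(1-\alpha)\,p_i(g^{-1}(z))\qquad(i\in N,\ z\in X).
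\]
All such acts have utility vector $\alpha U(f)+(1-\alpha)U(g)$, so under \emph{weak Pareto principle} the choice among them is immaterial. We shall need their existence only under the beliefs $q$, where it follows from Lemma~\ref{lem:q}(a).

\begin{description}
\item[Weak Preference for Mixing.] For each coin-toss event $E$, at least one of $xEy\;\R_D\;x$ and $xEy\;\R_D\;y$ holds.
\item[Restricted Certainty Independence.] If $u_1=\dots=u_n$ and $\alpha\in(0,1)$, then $f\;\R_D\;g$ exactly when $f_\alpha x\;\R_D\;g_\alpha x$.
\end{description}

Each of these axioms contributes one property of midpoints.

\begin{lemma}\label{lem:mid}
Under all six axioms, the function $\psi$ of Lemma~\ref{lem:psi} satisfies, for all $v,w\in Q$ and $c\in[0,1]$,
\begin{align}
\psi(\half v+\half w)&\ge\min\{\psi(v),\psi(w)\},\label{eq:mix}\\
\psi(\half v+\half c\one)&=\half\psi(v)+\half c.\label{eq:ci}
\end{align}
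\end{lemma}

\subsection{Characterization of the rules}

These properties already determine the form of $\psi$.

\begin{lemma}\label{lem:min}
Let $\psi:Q\to[0,1]$ be nondecreasing, with $\psi(c\one)=c$ for all $c\in[0,1]$, and let it satisfy \eqref{eq:mix} and \eqref{eq:ci}. Then the set
\[
\M=\{\mu\in\Delta_N:\ \mu\cdot w\ge\psi(w)\text{ for all }w\in Q\}
\]
is nonempty, closed, and convex, and $\psi(v)=\min_{\mu\in\M}\mu\cdot v$ for all $v\in Q$.
\end{lemma}

\begin{theorem}[\citealp{kn}, Theorem~1]\label{thm:main}
The relative fair aggregation rules are exactly the aggregation rules that satisfy \emph{weak Pareto principle}, \emph{event continuity}, \emph{belief irrelevance}, \emph{independence of redundant outcomes}, \emph{weak preference for mixing}, and \emph{restricted certainty independence}.
\end{theorem}

The sufficiency proof invokes the last axiom once, with $\alpha=\half$ and three outcomes. It therefore establishes a little more.

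\begin{corollary}
Theorem~\ref{thm:main} remains true if \emph{restricted certainty independence} is required only for $\alpha=\half$ and $|X|=3$.
\end{corollary}

\section{Discussion}\label{sec:disc}

\subsection{Comparison with Kurata and Nakamura's proof}

The theorem and its axioms are due to \citet{kn}, and so are several devices used here.\footnote{Numbering refers to the revised version of their paper, whose axioms are those stated above.} The proof of their Lemma~1 copies acts by new outcomes, passes through mutually singular beliefs, and applies \emph{event continuity} under a common belief. The proof of their Lemma~3 produces arbitrary utility vectors from common values and different beliefs.

The main saving comes from how the singular beliefs are used. Kurata and Nakamura adopt them temporarily, add an outcome for each of the $2^n$ vertices of the cube, and then return to the beliefs of their reference problem. We stay at the singular beliefs, where the original outcomes can be deleted outright. Four new outcomes then suffice for any $n$, no relabeling argument is needed, and weak and strict preference are treated together. The second saving is that we bypass the intermediate characterizations in their Lemmas~1--3, which have their own interest but say more than the theorem needs.

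Fact~\ref{fact:split} concerns one measure at a time, and it is the only richness property of beliefs that we use. The proof thus applies unchanged to finitely additive, convex-ranged beliefs. For that case, Kurata and Nakamura point to a finitely additive version of Lyapunov's theorem.

\subsection{Welfarism and 0--1 normalization}

Comparing two profiles by way of fresh alternatives is the classical route to welfarism \citep{dg}, and Lemma~\ref{lem:order} belongs to that tradition. Independence of redundant alternatives goes back to \citet{dm}. \citet{sprumont19} obtains the normalization in the present model from a stronger independence axiom, and \citet{ps} add and remove auxiliary alternatives to characterize relative utilitarianism under risk. The function in Lemma~\ref{lem:psi} is an equally distributed equivalent in the sense of \citet{atkinson}.

\subsection{Maxmin representations}

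Lemma~\ref{lem:min} is a finite-dimensional form of the functional representation behind the maxmin model of \citet{gs}, with individuals in place of states. The idea of equalizing two values by constants before applying preference for mixing is theirs. We use it in a symmetric form that never leaves the cube. Concavity and duality on restricted domains are treated in general by \citet{mmr} and \citet{cmmr}. \citet[Appendix~B]{kn} combine the latter paper with supergradients to obtain a variational generalization of their rules. None of these results is assumed below.

\appendix
\section{Proofs}\label{app}

A \emph{test problem} for a finite list of vectors in $Q$ has one outcome for each entry of the list, with that entry as its utility vector, and two further outcomes $a,b$ with $u(a)=\one$ and $u(b)=\zero$. Because of $a$ and $b$, this is a problem under any belief profile.

\subsection{Proof of Lemma~\ref{lem:q}}

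By Fact~\ref{fact:split}, partition $\Omega$ into $\Omega_1,\dots,\Omega_n$ with $\pi(\Omega_i)=1/n$, and let $q_i=\pi(\,\cdot\mid\Omega_i)$. Each $q_i$ is a belief concentrated on $\Omega_i$. For (a), split each $\Omega_i$ into events $E_{i,x}$, $x\in X$, with $q_i(E_{i,x})=\lambda_i(x)$, and let $f=x$ on $E_{i,x}$. For (b), apply (a) with $\lambda_i$ putting probability $v_i$ on a best outcome for $i$ and $1-v_i$ on a worst one. \qed

\subsection{Proof of Lemma~\ref{lem:order}}

Let $f,g$ be acts with utility vectors $v,w$ in a problem $(X,u,p)$. Take a set $Y=\{y,z,a,b\}$ of four outcomes outside $X$, and extend $u$ by
\[
u(y)=v,\qquad u(z)=w,\qquad u(a)=\one,\qquad u(b)=\zero.
\]
Writing $u$ also for its restrictions, we have
\begin{align*}
f\;\R_{(X,u,p)}\;g
&\iff y\;\R_{(X\cup\{y,z\},u,p)}\;z\\
&\iff y\;\R_{(X\cup\{y,z\},u,q)}\;z\\
&\iff y\;\R_{(X\cup Y,u,q)}\;z\\
&\iff y\;\R_{(Y,u,q)}\;z.
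\end{align*}
The first equivalence holds because $y$ and $z$ have the same utility vectors as $f$ and $g$: adding them is a redundant-outcome expansion, in which they are socially indifferent to $f$ and $g$, respectively. The second is \emph{belief irrelevance}. The last two hold because, by Lemma~\ref{lem:q}(b), $(X\cup Y,u,q)$ is a redundant-outcome expansion of both $(X\cup\{y,z\},u,q)$ and $(Y,u,q)$.

The last line depends only on $v$, $w$, and the four chosen outcomes. As $\mathbb{X}$ is infinite, the same four can be chosen for any two problems. Hence whether $f\;\R_D\;g$ holds depends only on $U_D(f)$ and $U_D(g)$, and this defines $\succsim$. Any three vectors occur together in a test problem, so $\succsim$ is complete and transitive. Its monotonicity follows from \emph{weak Pareto principle}. \qed

\subsection{Proof of Lemma~\ref{lem:psi}}

Fix $v\in Q$, and note that $\one\succsim v\succsim\zero$. Define
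\[
\psi(v)=c:=\sup\{t\in[0,1]:v\succsim t\one\}.
\]
We show that $v\sim c\one$. Take a test problem for $v,c\one$ in which everyone has belief $\pi$, and call the corresponding outcomes $y,z$. Every finite partition of $\Omega$ has a cell of positive probability, so \emph{event continuity} gives an event $E$ with $\varepsilon:=\pi(E)>0$ in each of the following cases.

If $v\succ c\one$, then $c<1$ and society strictly prefers $y$ to $aEz$. Thus $v\succ(c+\varepsilon(1-c))\one$, contradicting the definition of $c$.

If $c\one\succ v$, then $c>0$ and society strictly prefers $bEz$ to $y$. Thus $t\one\succ v$ for all $t\in[(1-\varepsilon)c,1]$, so the supremum is at most $(1-\varepsilon)c<c$, again a contradiction.

Therefore $v\sim\psi(v)\one$ for every $v$. Since $s\one\succsim t\one$ exactly when $s\ge t$, we obtain $\psi(t\one)=t$ and $v\succsim w\iff\psi(v)\ge\psi(w)$. By Lemma~\ref{lem:order}, $\psi$ is nondecreasing and represents $\R$. \qed

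\subsection{Proof of Lemma~\ref{lem:mid}}

Take a test problem for $v,w$ in which everyone has belief $\pi$, with corresponding outcomes $x,y$. By Fact~\ref{fact:split} there is an event $E$ with $\pi(E)=\half$. Then $U(xEy)=\half v+\half w$, and \emph{weak preference for mixing} gives \eqref{eq:mix}.

Next take a test problem for $c\one$ with beliefs $q$, and let $x$ be the corresponding outcome. Its three outcomes have vectors $c\one,\one,\zero$, so $u_1=\dots=u_n$. By Lemma~\ref{lem:q}(b), there are acts $f,g$ with $U(f)=v$ and $U(g)=\psi(v)\one$. They are socially indifferent. By Lemma~\ref{lem:q}(a), the acts $f_{1/2}x$ and $g_{1/2}x$ exist, and by \emph{restricted certainty independence} they too are indifferent. Their utility vectors are $\half v+\half c\one$ and $(\half\psi(v)+\half c)\one$, which gives \eqref{eq:ci}. \qed

\subsection{Proof of Lemma~\ref{lem:min}}

\emph{Concavity.} Let $v,w\in Q$, and put $m=\half v+\half w$ and $c=\half\psi(v)+\half\psi(w)$. Mix each vector with the other's value. By \eqref{eq:ci}, $\psi$ equals $c$ at both
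\[
\half v+\half\psi(w)\one\qquad\text{and}\qquad\half w+\half\psi(v)\one.
\]
The midpoint of these two vectors is $\half m+\half c\one$, so \eqref{eq:mix} and \eqref{eq:ci} give $\half\psi(m)+\half c\ge c$. Thus $\psi(m)\ge c$, that is, $\psi$ is midpoint concave.

Moreover, with $d=\max_i|v_i-w_i|\in[0,1]$, we have $\half v+\half\zero\le\half w+\half d\one$. Monotonicity and \eqref{eq:ci} give $\psi(v)\le\psi(w)+d$, so $\psi$ is continuous. The concavity inequality extends from midpoints to dyadic weights by iteration, and to all weights by continuity.

\medskip
\emph{Weights.} Fix $v\in Q$. The point
\[
r=\half v+\tfrac14\one+\tfrac14\zero
\]
is interior to $Q$, and \eqref{eq:ci} with $c=\half$ gives
\[
\psi(r)=\half\psi(v)+\tfrac14\psi(\one)+\tfrac14\psi(\zero).
\]
By Fact~\ref{fact:support}, some affine $\ell\ge\psi$ satisfies $\ell(r)=\psi(r)$. Hence
\[
0=\half(\ell-\psi)(v)+\tfrac14(\ell-\psi)(\one)+\tfrac14(\ell-\psi)(\zero).
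\]
The three terms are nonnegative, so all vanish. From $\ell(\zero)=0$ we get $\ell(w)=\mu\cdot w$ for some $\mu\in\mathbb{R}^N$, and from $\ell(\one)=1$ we get $\sum_i\mu_i=1$. Also $\mu_i=\ell(e_i)\ge\psi(e_i)\ge0$ for each unit vector $e_i$. Thus $\mu\in\M$ and $\mu\cdot v=\psi(v)$.

So $\M$ is nonempty, and by its definition no element gives $v$ a value below $\psi(v)$. This proves the formula. Finally, $\M$ is closed and convex, being an intersection of $\Delta_N$ with closed convex sets. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

If $\R$ satisfies the six axioms, Lemmas~\ref{lem:psi}--\ref{lem:min} show that it is a relative fair aggregation rule.

Conversely, let $\R$ be represented by $\psi(v)=\min_{\mu\in\M}\mu\cdot v$ with $\M\subset\Delta_N$ nonempty, closed, and convex. Then $v\ge w$ implies $\psi(v)\ge\psi(w)$ and $v\gg w$ implies $\psi(v)>\psi(w)$, which is \emph{weak Pareto principle}. Changing beliefs leaves the utility vectors of outcomes unchanged, and by \eqref{eq:red} a redundant-outcome expansion leaves those of the old acts unchanged. This gives the two inter-problem axioms. \emph{Weak preference for mixing} follows from the concavity of $\psi$. If $u_1=\dots=u_n$, each outcome $x$ has a vector $c\one$, so
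\[
\psi(U(f_\alpha x))=\alpha\psi(U(f))+(1-\alpha)c,
\]
which gives \emph{restricted certainty independence}.

For \emph{event continuity}, let $\delta=\psi(U(f))-\psi(U(g))>0$. By Fact~\ref{fact:split}, each individual $i$ has a finite partition of $\Omega$ into events of $p_i$-probability less than $\delta$. Take the common refinement of these partitions. Altering an act on one of its cells moves every coordinate of the utility vector by less than $\delta$, and hence moves $\psi$ by less than $\delta$. Both required strict preferences follow. \qed

\begin{thebibliography}{99}

\bibitem[Atkinson(1970)]{atkinson}
Atkinson, A.~B. (1970). On the measurement of inequality. \emph{Journal of Economic Theory} 2, 244--263.

\bibitem[Cerreia-Vioglio et~al.(2014)]{cmmr}
Cerreia-Vioglio, S., F.~Maccheroni, M.~Marinacci, and A.~Rustichini (2014). Niveloids and their extensions: Risk measures on small domains. \emph{Journal of Mathematical Analysis and Applications} 413, 343--360.

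\bibitem[d'Aspremont and Gevers(1977)]{dg}
d'Aspremont, C. and L.~Gevers (1977). Equity and the informational basis of collective choice. \emph{Review of Economic Studies} 44, 199--209.

\bibitem[Dhillon and Mertens(1999)]{dm}
Dhillon, A. and J.-F.~Mertens (1999). Relative utilitarianism. \emph{Econometrica} 67, 471--498.

\bibitem[Diamond(1967)]{diamond}
Diamond, P.~A. (1967). Cardinal welfare, individualistic ethics, and interpersonal comparison of utility: Comment. \emph{Journal of Political Economy} 75, 765--766.

\bibitem[Gilboa and Schmeidler(1989)]{gs}
Gilboa, I. and D.~Schmeidler (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics} 18, 141--153.

\bibitem[Harsanyi(1955)]{harsanyi}
Harsanyi, J.~C. (1955). Cardinal welfare, individualistic ethics, and interpersonal comparisons of utility. \emph{Journal of Political Economy} 63, 309--321.

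\bibitem[Kurata and Nakamura(2025)]{kn}
Kurata, L. and K.~Nakamura (2025). Collective decisions under uncertainty: Efficiency, ex-ante fairness, and normalization. arXiv:2505.03232.

\bibitem[Maccheroni et~al.(2006)]{mmr}
Maccheroni, F., M.~Marinacci, and A.~Rustichini (2006). Ambiguity aversion, robustness, and the variational representation of preferences. \emph{Econometrica} 74, 1447--1498.

\bibitem[Mongin(1995)]{mongin}
Mongin, P. (1995). Consistent Bayesian aggregation. \emph{Journal of Economic Theory} 66, 313--351.

\bibitem[Peitler and Schlag(2026)]{ps}
Peitler, P. and K.~H. Schlag (2026). Putting context into preference aggregation. arXiv:2609.19888.

\bibitem[Rockafellar(1970)]{rockafellar}
Rockafellar, R.~T. (1970). \emph{Convex Analysis}. Princeton University Press.

\bibitem[Sierpi\'nski(1922)]{sierpinski}
Sierpi\'nski, W. (1922). Sur les fonctions d'ensemble additives et continues. \emph{Fundamenta Mathematicae} 3, 240--246.

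\bibitem[Sprumont(2018)]{sprumont18}
Sprumont, Y. (2018). Belief-weighted Nash aggregation of Savage preferences. \emph{Journal of Economic Theory} 178, 222--245.

\bibitem[Sprumont(2019)]{sprumont19}
Sprumont, Y. (2019). Relative utilitarianism under uncertainty. \emph{Social Choice and Welfare} 53, 621--639.

\end{thebibliography}

\end{document}
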